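# A converse to the ratchet principle for interacting active particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ratchet principle lists what must be broken for a directed current to flow, and effective momentum conservation was recently added to that list. For active matter, the evidence that the list is now complete has come from simulations and mean-field theory. We prove that it is complete for active Brownian, run-and-tumble and active Ornstein-Uhlenbeck particles in any smooth periodic landscape of activity and persistence. Some pair potential drives a current of definite direction if and only if the landscape has no mirror symmetry and the active impulse is not uniform. For multi-state particles, we identify the corresponding conservation law and show that, under two explicit nondegeneracy conditions, it is the only obstruction. The proofs use no closure approximation. They rest on an asymptotically exact formula for the velocity of a large elastic molecule, which we realize with identical particles and a single pair potential.

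## I. Introduction

The ratchet principle holds that a system driven out of equilibrium carries a steady directed current unless a symmetry forbids it [1,2]. Active particles in a fluctuation landscape, which have a position-dependent activity and feel no external force, are a known exception. Without interactions, active Brownian particles (ABPs), run-and-tumble particles (RTPs) and active Ornstein-Uhlenbeck particles (AOUPs) carry no current in a one-dimensional periodic landscape, however asymmetric [3–5]. Currents can return when one adds translational diffusion [6], a delayed response to the landscape [7], or interactions [8].

Metzger, Ro and Tailleur [9,10] explained why interactions produce currents in some models and not in others. Besides parity and time-reversal symmetry, they identified a third obstruction, an effective conservation of momentum, which protects AOUPs of uniform persistence time against all pair forces. For ABPs and RTPs with varying speed, they measured currents in simulations and computed them perturbatively within a factorization approximation. They also asked which conservation laws play this role in more general Markov systems, such as multi-state particles.

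These works establish necessary conditions for a current, and leave open whether further exceptions exist. Mean-field theory cannot settle this. If the speed is uniform and only the persistence time varies, for instance, the uniform current-free state solves the mean-field equations for every pair potential. Rigorous results on generic ratchet currents, such as Ref. [11], concern single particles and do not decide individual landscapes either.

In this article, we prove the converse of the amended principle for these three active models, with no genericity assumption on the landscape, and we extend it to multi-state particles. Table I summarizes the outcome.

| Particles | Landscape | Momentum is conserved iff | A rectifying pair potential exists iff |
|---|---|---|---|
| ABPs, RTPs | $v(x),\tau(x)$ | $v\tau$ is uniform | $v\tau$ is not uniform and there is no mirror symmetry |
| AOUPs | $D(x),\tau(x)$ | $\tau$ is uniform | $\tau$ is not uniform and there is no mirror symmetry |
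| Multi-state | velocities and switching rates | the impulse $p$ is uniform | $p$ is not uniform (under the hypotheses of Result 2) |

*Table I. Exceptions to the ratchet principle that survive all pair interactions.*

We borrow several ideas. The conserved quantity is the active impulse of Fily et al. [12], and our molecules turn out to be blowtorch ratchets in the sense of Büttiker and van Kampen [13,14]. Drift-diffusion equations for harmonic active molecules have been derived by gradient expansions, for molecules much smaller than the scale of the landscape [15–17]. Our molecules are instead anharmonic and span many periods, and our small parameter is the inverse particle number. The limit is taken with the perturbed test-function method [18].

We define the models and state the results in Sec. II. In Sec. III, we compute the velocity of a large molecule with labelled bonds. In Sec. IV, we show that some mirror-symmetric molecule always moves when both obstructions are absent. In Sec. V, we build it from identical particles. Estimates and an explicit construction are given in the appendices.

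## II. Active particles in fluctuation landscapes

### A. Models

We consider $N$ identical particles with positions $x_i\in\mathbb R$ and internal states $s_i$, evolving as

$$\dot x_i=a(x_i,s_i)-\sum_{j\ne i}U'(x_i-x_j),\qquad a(x,s)=w(x)\cdot e(s).\tag{1}$$

The potential $U$ is even, and smooth away from the origin. Each $s_i$ follows a Markov dynamics with generator $Q(x_i)$, driven by its own noise. All coefficients are smooth and $L$-periodic. The vector $e(s)\in\mathbb R^n$ collects the propulsion modes, which relax according to

$$Q(x)\,e=-R(x)\,e.\tag{2}$$

We treat three families.

- **ABPs and RTPs** in $d$ dimensions. The state is a unit vector $\mathbf u$ that diffuses or tumbles with persistence time $\tau(x)>0$. Then $e=u_x$, $w=v(x)>0$ and $R=1/\tau$.
- **AOUPs.** The state obeys $\tau(x)\dot s=-s+\sqrt{2D(x)}\,\chi$, with $\chi$ a unit white noise and $D,\tau>0$. Then $e=s$, $w=1$ and $R=1/\tau$.
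- **Multi-state particles.** The state space is finite, and the switching rates are positive on a fixed irreducible graph and zero elsewhere. There is no local polarity: an involution $s\mapsto\bar s$ preserves the rates and reverses $a$. We take for $e$ a basis of the odd functions of $s$, and assume that $w$ never vanishes.

For $d>1$, $x_i$ is the coordinate along the modulation. The potentials we construct depend only on separations along that axis, so the other coordinates drop out.

Let $K(x)=\langle ee^{T}\rangle$ in the stationary state of $Q(x)$ at fixed $x$, and define

$$p=(R^{T})^{-1}w,\qquad \sigma=R^{T}p'=w'-R'^{T}p.\tag{3}$$

By Eq. (2), $p\cdot e(s)$ is the mean future time integral of the propulsion at fixed $x$, that is, the active impulse [12]. We say that *momentum is conserved* when $p$ does not depend on $x$. Otherwise, $\sigma\cdot e$ acts as a momentum source. We will need the autocorrelation of the propulsion and its correlation with this source,

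$$C_x(t)=w^{T}e^{-Rt}Kw,\qquad S_x(t)=\sigma^{T}e^{-Rt}Kw,\tag{4}$$

along with their time integrals

$$D(x)=p^{T}Kw,\qquad b(x)=p'^{T}Kw.\tag{5}$$

The diffusivity $D$ is positive, being the Dirichlet form of the nonconstant function $p\cdot e$.

For ABPs and RTPs, $p=v\tau$ and $C_x=(v^2/d)\,e^{-t/\tau}$. For AOUPs, $p=\tau$ and $C_x=(D/\tau)\,e^{-t/\tau}$. In both cases, $C_x$ determines the landscape at $x$, and

$$S_x(t)=\frac{p'(x)}{p(x)}\,C_x(t).\tag{6}$$

A *steady state* is a stationary law of the dynamics modulo a common translation by $L$. Since pair forces cancel, its velocity is $V=\langle N^{-1}\sum_i a(x_i,s_i)\rangle$. We call $U$ *rectifying* if, for some $N$, steady states exist and their velocities all have the same sign and are bounded away from zero. The direction of such a current is set by the landscape, not by the initial condition.

### B. Momentum conservation and parity

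If $p$ is uniform, Eq. (2) shows that

$$\sum_i\big[x_i+p\cdot e(s_i)\big]\tag{7}$$

has no drift, whatever the pair forces. Hence $V=0$ in every steady state. This recovers the result of Ref. [10] for AOUPs. It also shows that ABPs and RTPs are protected whenever their persistence length $v\tau$ is uniform.

If the landscape is invariant under a reflection $x\mapsto2x_0-x$, then reflecting all positions and reversing all propulsions maps a steady state of velocity $V$ onto one of velocity $-V$. No potential is then rectifying.

### C. Main results

We show that there are no other obstructions.

**Result 1.** *For ABPs, RTPs and AOUPs, a rectifying pair potential exists if and only if $p$ is not uniform and the landscape has no mirror symmetry. It can be chosen convex for $r>0$. The long-time mean drift then has the same strict sign for every initial condition with distinct positions.*

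**Result 2.** *Consider multi-state particles for which $x\mapsto C_x$ is invariant under no reflection, and under no translation other than multiples of $L$. If $S\not\equiv0$, a rectifying pair potential exists. If, moreover, $Kw,RKw,\dots,R^{n-1}Kw$ span $\mathbb R^n$ for a dense set of $x$, then a rectifying potential exists if and only if $p$ is not uniform.*

The spanning condition says that the propulsion excites all odd modes. It is automatic for $n=1$, which includes particles that alternate between runs and any number of immobile states.

**Result 3.** *Place ABPs or RTPs on rings containing any whole number of periods. Every steady state is current-free, for all $N$ and all smooth even $U$, if and only if $v\tau$ is uniform.*

Parity is thus a weaker protection than momentum conservation. It forbids a preferred direction, but allows pairs of steady states with opposite currents.

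## III. Large molecules as blowtorch ratchets

We temporarily let each pair of particles have its own potential. This freedom is removed in Sec. V.

### A. Bodies and bonds

A molecule consists of finitely many nearly rigid bodies $\alpha=0,1,\dots$ The *shape* of body $\alpha$ is a positive measure $\mu_\alpha$ on $\mathbb R/L\mathbb Z$, of mass $\gamma_\alpha$, with $\sum_\alpha\gamma_\alpha=1$. For now, each shape consists of finitely many sites $l$, at positions $c_l$ and with rational weights $\mu_l$. We put $N\mu_l$ particles on site $l$ and write

$$x_i=X+c_i+y_i,\qquad \sum_iy_i=0.$$

Particles $i$ and $j$ interact through $U_{ij}(y_i-y_j)$, where

$$U_{ij}(y)=\begin{cases}Ny^2/2&\text{within a body},\\[2pt] E_{\alpha\beta}(\sqrt N\,y)/(N^2\gamma_\alpha\gamma_\beta)&\text{between bodies }\alpha\text{ and }\beta.\end{cases}\tag{8}$$

Each $E_{\alpha\beta}$ is smooth and even, and its second derivative lies between two positive constants. We set $E(\eta)=\sum_{\alpha<\beta}E_{\alpha\beta}(\eta_\alpha-\eta_\beta)$ and $\mu=\sum_\alpha\mu_\alpha$, and write $(g*\mu)(X)=\int g(X+c)\,\mu(dc)$.

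Let $\eta_\alpha$ be $\sqrt N$ times the mean of $y_i$ over body $\alpha$, and define

$$\xi_l=\frac1{\sqrt N}\sum_{i\in l}e(s_i),\qquad \zeta_\alpha=\sum_{l\in\alpha}w\cdot\xi_l,\qquad \theta_\alpha=\sum_{l\in\alpha}\sigma\cdot\xi_l.$$

Unless stated otherwise, coefficients attached to site $l$ are evaluated at $X+c_l$.

Appendix A shows that $\eta$ and $\xi$ have steady-state moments bounded uniformly in $N$. It also shows that, in any limit of steady states as $N\to\infty$, their law conditioned on $X$ is the unique stationary law of the *frozen network*

$$\dot\xi_l=-R\,\xi_l+(\mu_l\bar\Gamma)^{1/2}\chi_l,\qquad \gamma_\alpha\dot\eta_\alpha=\zeta_\alpha-\gamma_\alpha\sum_\beta\zeta_\beta-\partial_\alpha E(\eta).\tag{9}$$

Here $X$ is fixed, $\sum_\alpha\gamma_\alpha\eta_\alpha=0$, $\bar\Gamma=RK+KR^{T}$, and the $\chi_l$ are independent unit white noises. In particular, the $\xi_l$ are independent Gaussian processes with equal-time covariances $\mu_lK$.

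Denoting averages in this network by $\langle\cdot\rangle_X$, we introduce an effective force, an effective temperature and a pseudo-potential:

$$F(X)=\sum_\alpha\langle\eta_\alpha\theta_\alpha\rangle_X+(b*\mu)(X),\qquad T=D*\mu,\qquad \Phi(X)=\int_0^X\frac{F}{T}.\tag{10}$$

### B. Drift velocity

We now show that, for any sequence of steady states,

$$\lim_{N\to\infty}NV=\frac{L\,\big(1-e^{-\Phi(L)}\big)}{\displaystyle\int_0^LdX\int_{X-L}^{X}dX'\,\frac{e^{\Phi(X')-\Phi(X)}}{T(X')}}.\tag{11}$$

Below, $O(\cdot)$ denotes a bound in every $L^q$ norm in the steady state. In the spirit of Eq. (7), we add the active impulse to the center of mass:

$$Z=X+N^{-1/2}\sum_lp(X+c_l)\cdot\xi_l.$$

Let $x_l=X+c_l+\eta_\alpha/\sqrt N$ for $l\in\alpha$. By Eqs. (A2) and (A3), the drift of $Z$ is

$$N^{-1/2}\sum_l\Big[w(x_l)-R(x_l)^{T}p(X+c_l)+\dot X\,p'(X+c_l)\Big]\cdot\xi_l+O(N^{-2}).$$

By Eq. (3), the first two terms in the bracket add up to $\sigma\eta_\alpha/\sqrt N+O(N^{-1})$. Therefore $N$ times the drift equals

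$$\sum_\alpha\eta_\alpha\theta_\alpha+\Big(\sum_\alpha\zeta_\alpha\Big)\Big(\sum_lp'\cdot\xi_l\Big)+O(N^{-1/2}).$$

In the frozen network, this averages to $F(X)$. Since $p^{T}\bar\Gamma p=2D$, Eq. (A5) shows that the quadratic variation of $Z$ grows at the rate $2T(X)/N+O(N^{-3/2})$.

Take a smooth periodic function $g$, with spatial mean $\bar g$ and primitive $G$. Because $G(Z)-\bar gZ$ and $Z-X$ are stationary, the mean drift of $G(Z)$ is $\bar gV$. We now apply Itô's formula, in which the jumps of $Z$ leave a remainder $O(N^{-2})$. Along any subsequence on which the steady-state law of $(X \bmod L,\eta,\xi)$ converges, we obtain

$$\bar g\,\lim NV=\big\langle g(X)F(X)+g'(X)T(X)\big\rangle.\tag{12}$$

By approximation, this extends to every periodic $g$ of class $C^1$. We choose

$$g(X)=\int_{X-L}^{X}dX'\,\frac{e^{\Phi(X')-\Phi(X)}}{T(X')},$$

which is periodic and positive, and satisfies $gF+g'T=1-e^{-\Phi(L)}$. The right-hand side of Eq. (12) then does not depend on the law of $X$, and Eq. (11) follows.

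### C. Summary

Equation (11) is van Kampen's formula [14] for a passive particle subject to a force $F$ and a temperature $T$. If $\Phi(L)\neq0$ and $N$ is large, all steady states of the molecule move in the direction given by the sign of $\Phi(L)$, with velocities bounded away from zero.

## IV. Emergence of a directed current

We now assume that $x\mapsto C_x$ has no symmetry, in the sense of Result 2, and that $S\not\equiv0$. We show that $\Phi(L)\ne0$ for some molecule whose shapes are all *even*. Evenness ensures that the molecule brings no asymmetry of its own.

### A. A weakly anharmonic bond

Take harmonic bonds $E_{\alpha\beta}(y)=k_{\alpha\beta}y^2/2$, with all $k_{\alpha\beta}>0$, and add $\varepsilon\cos y$ to $E_{01}$. Let $\mathsf k$ be the stiffness matrix of the harmonic network and $\gamma=\mathrm{diag}(\gamma_\alpha)$. The response to opposite unit impulses on bodies 1 and 0 is

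$$r(t)=e^{-\gamma^{-1}\mathsf kt}\,\gamma^{-1}\,(-1,1,0,\dots,0)^{T},\tag{13}$$

and it decays exponentially. The matrix $e^{-\gamma^{-1}\mathsf kt}\gamma^{-1}$ is symmetric. At $\varepsilon=0$, the extension $\Delta=\eta_1-\eta_0$ is therefore given by the same response:

$$\Delta(t)=\sum_\alpha\int_0^\infty dt'\,r_\alpha(t')\,\zeta_\alpha(t-t').$$

For a scalar filter $r$, define

$$m[r](x)=\iint_0^\infty dt\,dt'\,r(t)r(t')\,C_x(|t-t'|),\qquad A[r](x)=\iint_0^\infty dt\,dt'\,r(t)r(t')\,S_x(t+t').$$

Then $\Delta$ is a centered Gaussian variable of variance $M=\sum_\alpha m[r_\alpha]*\mu_\alpha$.

The anharmonic term shifts $\eta_\alpha(0)$ by exactly $\varepsilon\int_0^\infty r_\alpha(t)\sin\Delta(-t)\,dt$, where $\Delta$ is the perturbed extension. This shift is bounded by a constant times $|\varepsilon|$, so using the unperturbed $\Delta$ causes an error of order $\varepsilon^2$, uniformly in $X$. Gaussian integration by parts gives

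$$\langle\theta_\alpha(0)\sin\Delta(-t)\rangle_X=e^{-M/2}\,\langle\theta_\alpha(0)\Delta(-t)\rangle_X.$$

Since $\langle\theta_\alpha(t)\zeta_\beta(0)\rangle_X=\delta_{\alpha\beta}\,S(t)*\mu_\alpha$ for $t\geq0$, we find

$$I\equiv\frac{d\Phi(L)}{d\varepsilon}\bigg|_{\varepsilon=0}=\int_0^LdX\,\frac{e^{-M/2}}{T}\sum_\alpha A[r_\alpha]*\mu_\alpha.\tag{14}$$

If $I\ne0$, then $\Phi(L)\neq0$ for some small $\varepsilon$. At fixed masses, the right-hand side of Eq. (14) is continuous under weak convergence of the shapes. It is thus enough to find even shapes with continuous densities and rational masses for which $I\neq0$, and then to approximate them by even discrete shapes.

We argue by contradiction, and suppose that $I=0$ for all such shapes and all stiffnesses.

### B. Modulating the shapes

Choose $\mu_\alpha(dc)=[\gamma_\alpha+\rho_\alpha(c)]\,dc/L$, where the $\rho_\alpha$ are small even trigonometric polynomials of zero mean with $\sum_\alpha\rho_\alpha=0$. Then $T$ is uniform. For $\rho_\alpha=0$, the condition $I=0$ reads

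$$\sum_\alpha\gamma_\alpha\int_0^Ldx\,A[r_\alpha](x)=0.\tag{15}$$

Convolution with a cosine of order $q\ge1$ extracts, up to a constant factor, the $q$-th harmonic $g^{(q)}$ of a function $g$. Using Eq. (15), the condition $I=0$ therefore becomes

$$\int_0^LdX\,e^{-m(X)/2}A(X)=0\tag{16}$$

for every pair $(m,A)$ in the linear span of the pairs

$$\Big(\big(m[r_\alpha]-m[r_0]\big)^{(q)},\ \big(A[r_\alpha]-A[r_0]\big)^{(q)}\Big),\qquad\alpha\ge1,\ q\geq1.$$

We obtain this first for small coefficients, and then for all coefficients by analyticity. Multiplying all masses and stiffnesses by a common factor only rescales $r$, so we may drop the normalization $\sum_\alpha\gamma_\alpha=1$.

Now consider a heavy anchor, a hub and any finite number of light satellites. For a small rational $\delta$ and $\alpha\ge2$, set

$$\gamma_0=1/\delta,\quad\gamma_1=1,\quad\gamma_\alpha=\delta,\qquad k_{01}=\kappa,\quad k_{1\alpha}=\delta k_\alpha,$$

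and give all other bonds the stiffness $\delta^2$. Since $\sum_\alpha\gamma_\alpha r_\alpha=0$, we can eliminate $r_0$. As $\delta\to0$, the remaining equations converge to the stable system $\dot r_1=-\kappa r_1$, $\dot r_\alpha=k_\alpha(r_1-r_\alpha)$. Hence $r_0=O(\delta)$, and the other responses converge, with uniform exponential decay, to

$$r_\kappa(t)=e^{-\kappa t},\qquad r_{\kappa k}(t)=\int_0^tdt'\,k\,e^{-k(t-t')}e^{-\kappa t'}\quad(k=k_\alpha).$$

For each $\kappa>0$, Eq. (16) therefore holds on the span $\mathcal V_\kappa$ of the harmonics of $(m[r_\kappa],A[r_\kappa])$ and of all the $(m[r_{\kappa k}],A[r_{\kappa k}])$. Equation (15) becomes

$$\int_0^Ldx\,A[r_\kappa](x)=0.\tag{17}$$

### C. Isolating the momentum source

Let $m_k(x)=k^{-1}\int_0^\infty e^{-kt}C_x(t)\,dt$. Direct integration gives, for $k\neq\kappa$,

$$m[r_\kappa]=m_\kappa,\qquad m[r_{\kappa k}]=\frac{k^2\,(m_\kappa-m_k)}{k^2-\kappa^2},$$

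$$A[r_\kappa]=\sigma^{T}(R+\kappa)^{-2}Kw,\qquad A[r_{\kappa k}]=\sigma^{T}(R+\kappa)^{-2}(1+R/k)^{-2}Kw.$$

A stiff satellite merely delays the response by $1/k$. This changes the variance only at order $k^{-2}$, but changes $A$ at order $k^{-1}$. Indeed, $k^2m_k$ is bounded, so that as $k\to\infty$, uniformly in $x$,

$$k\,\big(m[r_{\kappa k}]-m[r_\kappa],\ A[r_{\kappa k}]-A[r_\kappa]\big)\longrightarrow(0,-2A_*),\qquad A_*=\sigma^{T}R\,(R+\kappa)^{-2}Kw.\tag{18}$$

Add the $q$-th harmonic of the left-hand side of Eq. (18) to an arbitrary $(m,A)\in\mathcal V_\kappa$ and apply Eq. (16). Letting $k\to\infty$ and subtracting Eq. (16) for $(m,A)$ yields

$$\int_0^LdX\,e^{-m(X)/2}A_*^{(q)}(X)=0.\tag{19}$$

This holds for every $q\geq1$ and every linear combination $m$ of the harmonics $m_k^{(q')}$, with $k>0$ and $q'\geq1$. These exponentials span an algebra $\mathcal A$ that contains the constants, and $A_*^{(q)}$ is orthogonal to it.

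### D. The role of parity

By continuity and uniqueness of the Laplace transform, the functions $m_k$ with rational $k$ determine $C$. They thus have no common symmetry either.

Suppose that $\mathcal A$ does not distinguish two distinct points $X$ and $X'$ of the circle. Each nonzero harmonic of these $m_k$ is proportional to some $\cos(2\pi qx/L+\phi)$ and takes the same value at both points. It therefore satisfies

$$q(X-X')\in L\mathbb Z\qquad\text{or}\qquad q(X+X')+\phi L/\pi\in L\mathbb Z.\tag{20}$$

If all of them satisfied the first condition, $C$ would be invariant under translation by $X-X'$. If all of them satisfied the second, $C$ would be invariant under $x\mapsto X+X'-x$. Each condition is thus satisfied by at least one harmonic. This confines $X-X'$ and $X+X'$, and hence $X$, to countable sets.

Take $X_0$ outside the resulting countable set, and any neighborhood of it. By compactness, there are finitely many $g_j\in\mathcal A$ such that $P=\sum_j[g_j-g_j(X_0)]^2$ exceeds some $c>0$ outside that neighborhood. The function $\max(c-P,0)$ is a uniform limit of polynomials in $P$, so it is orthogonal to $A_*^{(q)}$. It is nonnegative, positive at $X_0$, and supported in the neighborhood. As the neighborhood is arbitrary, $A_*^{(q)}(X_0)=0$. By continuity, $A_*^{(q)}$ vanishes everywhere.

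Thus $A_*$ is independent of $x$, for every $\kappa$. Expanding at large $\kappa$ shows that $\sigma^{T}R^jKw$ is independent of $x$ for all $j\ge1$. The same expansion of Eq. (17) shows that its spatial mean is zero. Hence $\partial_tS_x(t)=0$. Since $S_x(t)\to0$ as $t\to\infty$, we get $S\equiv0$, which is a contradiction.

### E. Summary

If $C$ has no symmetry and $S\not\equiv0$, some molecule with even shapes has $\Phi(L)\neq0$.

If the shapes need not be even, the spans above also contain all translates of each harmonic. Two points that $\mathcal A$ does not distinguish then satisfy the first condition in Eq. (20) for all nonzero harmonics. The conclusion therefore holds even for mirror-symmetric $C$, provided that $L$ is its smallest period.

## V. Identical particles

### A. A single rectifying potential

Fix the even molecule found in Sec. IV. Choose $N$ such that every site holds an even number of particles and all steady states have $V\ge V_0>0$. The case of negative velocities is identical.

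Since the shapes are even, we can number the particles so that $i$ and $\bar\imath=N+1-i$ belong to the same body and $c_{\bar\imath}=-c_i \bmod L$. Then $U_{\bar\imath\bar\jmath}=U_{ij}$. Let $k_->0$ be strictly smaller than the infimum of all the $U_{ij}''$.

Moving a particle by a multiple of $L$ does not change the landscape it sees. We can therefore give each bond its own rest length, and let a single function encode all the bonds. For any $W>0$, Appendix B constructs positions $z_1<\dots<z_N$, with $z_i=c_i\bmod L$, and an even potential $U$ with two properties:

1. For $r>0$, $U$ is smooth and $U''\geq k_-$. Moreover, $U\to\infty$ as $r\to0$.
2. If $x_i=X+z_i+y_i$ and all $|y_i-y_j|<W$, the total pair force on each particle equals that in the molecule.

Let $H=\sum_{i<j}U(x_j-x_i)$, and let $\mathbf a$ be the vector of propulsions. We have $\dot H=\mathbf a\cdot\nabla H-|\nabla H|^2\le|\mathbf a|^2/4$. Particles thus never collide, and we may label them from left to right.

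On ordered configurations, $H$ is convex, and $z$ is a critical point by property 2. With $\sum_iy_i=0$, this gives

$$y\cdot\nabla H\ge Nk_-|y|^2,\qquad y\cdot\nabla H\geq H-H(z).$$

The first inequality implies

$$\frac{d|y|}{dt}\le|\mathbf a|-Nk_-|y|,\tag{21}$$

so the steady-state moments of $y$ are bounded independently of $W$. The second implies $\tfrac12\,d|y|^2/dt\le|\mathbf a||y|-[H-H(z)]$, so the time average of $\langle H\rangle$ stays bounded. Starting from any initial condition, the time-averaged laws are therefore tight on the set of ordered configurations. By the Krylov-Bogoliubov argument, their limit points are steady states.

Now let $W\to\infty$, choosing any steady state for each $W$. By Eq. (21), a subsequence converges in the variables $(X\bmod L,y,s)$, and so do its velocities. On a test function with compact support in $y$, the generator coincides with that of the molecule once $W$ is large. The limit is thus a steady state of the molecule, by Echeverría's theorem (see Appendix A), and its velocity is at least $V_0$.

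Consequently, for $W$ large enough, *all* steady states of the identical particles have $V\geq V_0/2$. It follows that $\liminf_{t\to\infty}\langle X(t)\rangle/t\ge V_0/2$ from every initial condition with distinct positions.

This proves the first assertion of Result 2. Under the spanning condition, $S\equiv0$ forces $\sigma\equiv0$, that is, $p'\equiv0$. Together with Sec. II B, this gives the second assertion.

For Result 1, take $L$ to be the smallest period of the landscape. Since $C$ determines the landscape, it has no symmetry when the landscape has no mirror symmetry. By Eq. (6), $S\not\equiv0$ when $p$ is not uniform. The construction then applies, and Sec. II B gives the other direction.

### B. Currents in mirror-symmetric landscapes

To prove Result 3, let $v\tau$ be nonuniform and let $L$ be the smallest period. By Sec. IV E, some molecule, not necessarily even, has $V\neq0$ in all its steady states.

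Equation (21) also holds for this molecule, and its propulsion is bounded. Some ball $|y|\le y_*$ is therefore invariant and carries a steady state.

Take $W>2y_*$. Choose increasing $z_i=c_i\bmod L$ such that the distances $z_j-z_i$, for $i<j$, all exceed $3W$ and differ from one another by more than $3W$. Let $U$ be a smooth, even, compactly supported function with

$$U(r)=U_{ij}(r-z_j+z_i)\qquad\text{for }|r-z_j+z_i|\le W.$$

On a ring more than twice as long as the range of $U$, identical particles started in the invariant ball follow the dynamics of the molecule forever. Shifting the molecule's steady state by a uniformly random number of periods gives a steady state on the ring with $V\ne0$. The other direction follows from Eq. (7).

## VI. Discussion and Conclusion

For ABPs, RTPs and AOUPs, we have turned the amended ratchet principle of Refs. [9,10] into an equivalence. The only landscapes that no pair potential can rectify are those with a mirror symmetry or a uniform active impulse. The reversibility of non-interacting ABPs and RTPs adds no further exception. In particular, every asymmetric persistence landscape at uniform speed can be rectified, although the uniform mean-field solution carries no current there. For multi-state particles without local polarity, Eq. (7) supplies the conservation law asked for in Ref. [10], and Result 2 shows when it is the only obstruction.

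Our results are existence statements. The potentials are tailored to the landscape, they have an attractive tail in Results 1 and 2, and the velocities are of order $1/N$. For $d>1$, the potentials are not isotropic. We have not shown that short-range isotropic repulsion suffices in every landscape covered by Result 1.

Our molecules also probe only two-time correlations, which is the origin of the hypotheses of Result 2. Removing these hypotheses, and treating lattice gases, remain open problems.

## Appendix A: The frozen network

We use three properties of the models of Sec. II A.

**(i) Uniform relaxation.** There is a time $t_0$ over which solutions of $\dot Y=-R(x(t))Y$ shrink by a factor of at least 2, for every continuous path $x(t)$. This is immediate for scalar $R$. For multi-state particles, $Y$ parametrizes an odd signed measure on the states. Such a measure has zero mass, so Doeblin's argument contracts it uniformly.

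**(ii) Bounded noise.** All moments of $e(s_i)$ are bounded. For AOUPs, this follows by applying $Q$ to even powers of $s$. The martingale part of $e(s_i)$ has bounded jumps and a bounded quadratic-variation rate $\Gamma(x,s)$, whose stationary mean at fixed $x$ is $\bar\Gamma=RK+KR^T$.

**(iii) Closure.** The rate $\Gamma$ is an affine function of bounded observables $h(s)$. Their deviations from their stationary means $\bar h(x)$ obey a linear equation of the form (2) that has property (i). One takes $h=u_x^2$ for ABPs and RTPs, and the indicator functions of the states for multi-state particles. For AOUPs, $\Gamma=2D/\tau^2$ does not depend on $s$.

We also use two elementary bounds for stationary processes.

First, if $Y\ge0$ and $\dot Y\le\varphi-kY$ with $\varphi\geq0$, integrating from the remote past gives $\|Y\|_q\le\|\varphi\|_q/k$.

Second, let $Y$ have finite moments and obey $dY=(-RY+\varphi)\,dt+d\mathcal M$, with $\mathcal M(0)=0$. Solving pathwise for $Y-\mathcal M$ and using (i) gives

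$$|Y(t_0)|\le\tfrac12|Y(0)|+c\sup_{t\le t_0}|\mathcal M|+c\int_0^{t_0}|\varphi|\,dt.$$

By stationarity,

$$\|Y\|_q\le c'\Big(\big\|\sup_{t\le t_0}|\mathcal M|\big\|_q+\|\varphi\|_q\Big).\tag{A1}$$

Martingale norms are bounded using the Burkholder-Davis-Gundy inequalities.

*Rigidity of the bodies.* For $i,j$ in body $\alpha$, the internal springs contribute $-N^2\gamma_\alpha(y_i-y_j)$ to $\dot y_i-\dot y_j$. By convexity, the bonds to other bodies contribute a term of the same sign. The first bound then gives $y_i-y_j=O(N^{-2})$. Hence $x_i=x_l+O(N^{-2})$ for every $i$ on site $l$.

*Propulsion modes.* Summing Eq. (2) over a site gives

$$d\xi_l=\big[-R(x_l)\,\xi_l+O(N^{-3/2})\big]dt+d\mathcal M_l.\tag{A2}$$

The martingale $\mathcal M_l$ has a bounded quadratic-variation rate and jumps of size $O(N^{-1/2})$. Martingales of different sites are orthogonal. By Eq. (A1), $\xi_l=O(1)$.

*Displacements.* Let $\tilde\zeta_\alpha=\sum_{l\in\alpha}w(x_l)\cdot\xi_l$, which is $O(1)$. Averaging the equations of motion over the molecule and over each body gives

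$$\dot X=N^{-1/2}\sum_\alpha\tilde\zeta_\alpha+O(N^{-2}),\tag{A3}$$

$$\gamma_\alpha\dot\eta_\alpha=\tilde\zeta_\alpha-\gamma_\alpha\sum_\beta\tilde\zeta_\beta-\partial_\alpha E(\eta)+O(N^{-3/2}).\tag{A4}$$

The energy $E$ is strongly convex on $\sum_\alpha\gamma_\alpha\eta_\alpha=0$, with its minimum at the origin. The first bound thus gives $\eta=O(1)$. It follows that $\dot\eta=O(1)$, $\dot x_l=O(N^{-1/2})$ and $\tilde\zeta_\alpha=\zeta_\alpha+O(N^{-1/2})$.

*Noise amplitude.* Apply Eq. (A1) to the difference between $\bar h(x_l)$ and the mean of $h(s_i)$ over site $l$. By (iii) and the bound on $\dot x_l$, both the forcing and the martingale are $O(N^{-1/2})$, and so is this difference. Therefore

$$\frac{d\langle\mathcal M_l\rangle}{dt}=\mu_l\,\bar\Gamma(X+c_l)+O(N^{-1/2}),\tag{A5}$$

where $\langle\mathcal M_l\rangle$ is the predictable quadratic variation.

*The limit.* The steady-state laws of $(X\bmod L,\eta,\xi)$ are tight, with all moments uniformly bounded. Let $\mathcal L_X$ be the generator of Eq. (9). For smooth periodic $\varphi$ and smooth compactly supported $\psi$, stationarity and Eqs. (A2)–(A5) give

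$$\big\langle\varphi(X)\,\mathcal L_X\psi(\eta,\xi)\big\rangle=O(N^{-1/2}).$$

In any limit, and for almost every $X$, the conditional law of $(\eta,\xi)$ thus annihilates $\mathcal L_X\psi$ for all such $\psi$.

Echeverría's theorem [19] states that, when the martingale problem is well posed, a law that annihilates the generator on these test functions is stationary. Equation (9) has Lipschitz coefficients, so the theorem applies.

Two solutions of Eq. (9) driven by the same noise approach each other exponentially, by (i) and strong convexity. The stationary law is therefore unique. The same coupling, applied at nearby values of $X$, shows that $F$ is continuous.

## Appendix B: Construction of the pair potential

*Rest positions.* For $i>N/2$, set $o_i=(3W+4L)\,5^i$ and $o_{\bar\imath}=-o_i$. Let

$$z_i=\Lambda\Big(i-\frac{N+1}2\Big)+o_i+o_i',$$

where the corrections $|o_i'|<L$ are chosen so that $z_i=c_i\bmod L$ and $z_{\bar\imath}=-z_i$.

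Consider two pairs $i<j$ and $i'<j'$ with $j-i=j'-i'$. The combination $o_j-o_i-o_{j'}+o_{i'}$ equals $(3W+4L)\sum_kn_k5^k$, with integers $n_k$ such that $\sum_k|n_k|\le4$. It vanishes only if all the $n_k$ do, which means that $(i',j')=(i,j)$ or $(i',j')=(\bar\jmath,\bar\imath)$. In these cases the two distances are equal. Otherwise they differ by more than $3W$.

For $\Lambda$ large, distances with different $j-i$ are ordered by $j-i$ and also differ by more than $3W$. All distances then exceed $3W$.

*Tensions.* A convex $U$ requires bond tensions that increase with distance and yet exert no net force. For $i<j$, define

$$t_{ij}=z_j-z_i-\frac N2\,\big(z_{j-i+1}-z_{j-i}\big).$$

Telescoping, and using $\sum_jz_j=0$ and $z_{\bar\imath}=-z_i$, we find

$$\sum_{j>i}t_{ij}-\sum_{j<i}t_{ji}=-Nz_i-\frac N2\,(z_{\bar\imath}-z_i)=0.\tag{B1}$$

At fixed $j-i$, the tension $t_{ij}$ equals the distance $z_j-z_i$ up to a constant. Moreover, $t_{ij}-\Lambda(j-i-N/2)$ stays bounded as $\Lambda\to\infty$. For large $\Lambda$, the tension is therefore a strictly increasing function of the distance.

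*The potential.* On the window $|r-z_j+z_i|\le W$, set

$$U'(r)=\lambda\,t_{ij}+U_{ij}'(r-z_j+z_i).$$

Mirror pairs give the same prescription on the same window, and all other windows are disjoint.

For $\lambda$ large, $U'$ rises between consecutive windows by more than $k_-$ times the gap between them. It thus extends smoothly to all $r>0$, with $U''\ge k_-$ and $U'\simeq-1/r$ near the origin. Setting $U(-r)=U(r)$ gives property 1 of Sec. V A.

When all $|y_i-y_j|<W$, the tensions cancel by Eq. (B1). The force on particle $i$ is then $-\sum_{j\neq i}U_{ij}'(y_i-y_j)$, which is property 2.
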